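# A short proof of the compactness theorem for critically fixed anti-rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lodge, Luo and Mukherjee proved that the pared deformation space of a critically fixed anti-rational map is bounded exactly when its graph is polyhedral. We give a short proof based on a partial fraction identity and a winding number argument. The same tools give their theorem on bifurcations between pared deformation spaces.

## 1. The theorems

An anti-rational map is the complex conjugate of a rational map. Those of degree $d\ge2$ that fix all their critical points are classified by the simple 2-connected plane graphs $\Gamma$ with $d+1$ vertices [LLM1, GH]. Let $\mathcal R_\Gamma$ be the map attached to $\Gamma$, and let $\mathcal H_\Gamma$ be its hyperbolic component in moduli space.

On each invariant Fatou component, a map in $\mathcal H_\Gamma$ is conformally conjugate to an anti-Blaschke product, its *model*. Consider the maps for which every boundary fixed point of every model has multiplier of modulus at most $e^K$. The *pared deformation space* $\mathcal H_\Gamma(K)$ is the component of this set that contains $\mathcal R_\Gamma$.

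**Theorem A** ([LLM2, Theorem 1.1]). *If $\Gamma$ is polyhedral, then $\mathcal H_\Gamma(K)$ is bounded in moduli space for every $K$. Otherwise it is unbounded for all large $K$.*

Polyhedral means that $\Gamma$ stays connected when any two vertices are deleted. For $d\ge3$ this is the usual definition. For $d=2$ it includes the triangle, as it must: we show that its pared space is bounded.

For graphs with equally many vertices, write $\Gamma\le\Gamma'$ if $\Gamma$ embeds in $\Gamma'$ as a plane graph. A *root* of $\mathcal H_{\Gamma'}$ is a map in $\partial\mathcal H_{\Gamma'}$ that has a parabolic cycle, has no critical point in its Julia set, and is topologically conjugate to $\mathcal R_{\Gamma'}$ on its Julia set.

**Theorem B** ([LLM2, Theorem 1.2]). *Let $\Gamma\ne\Gamma'$ be simple 2-connected plane graphs with $d+1$ vertices. For all large $K$, the set $\partial\mathcal H_\Gamma(K)\cap\partial\mathcal H_{\Gamma'}(K)$ contains a root of $\mathcal H_{\Gamma'}$ if and only if $\Gamma<\Gamma'$.*

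**Previous work.** The only proof I know is the original one [LLM2, §§2–4]. See [L] for extensions of its method and [LM] for a survey. That proof has four stages:

1. Rescaling limits relate multipliers to the displacement of critical points.
2. Quasi-fixed trees are built from clusters of critical points.
3. Every tree is realized, by induction on the degree and geometric estimates for Blaschke products.
4. Limits of the resulting graphs are analysed with an anti-holomorphic adaptation of the plumbing theorem of Cui and Tan [CT].

All four are used for Theorem A.

**What is new.** Our proof of Theorem A (§§3–4) needs no trees, no induction on the degree and no parabolic theory. We describe a model by its boundary fixed points, weighted according to their multipliers. The estimates then follow from the first two moments of this measure, and a divergent family can be written down explicitly.

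For Theorem B (§5) we do use the trees of [LLM2], but realizing a tree now just means putting weights on its ends. An explicit perturbation and a published stability theorem of Kawahira replace the adaptation of plumbing.

The idea that orientation reversal forbids three almost invariant arcs comes from [LLM2, §4.3]. Lemma 3 is a version of it that needs no limiting map. The measure in Lemma 1 is a Clark measure [C]. Recovering the model from it gives the Milnor–Abikoff–Ye iteration [AY] for the conformal barycenter [DE].

## 2. Background and conventions

Besides classical function theory and Fatou–Julia theory, Theorem A uses only the following standard facts, on which the definition of $\mathcal H_\Gamma(K)$ rests.

**(B1)** The Tischler graph of $\mathcal R_\Gamma$, the union of its closed fixed internal rays, is dual to $\Gamma$. Its face $A_v$ dual to a vertex $v$ is a Jordan domain, which $\mathcal R_\Gamma$ maps anticonformally onto $\hat{\mathbb C}\setminus\overline{A_v}$ [LLM1, GH].

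**(B2)** Every $R\in\mathcal H_\Gamma$ is conjugate to $\mathcal R_\Gamma$ on its Julia set by an orientation-preserving homeomorphism of the sphere. So $J(R)$ is connected and has one fixed point $p_e$ for each edge $e$ of $\Gamma$. There is one invariant Fatou component $U_F$ for each face $F$, and these contain all critical points. If $F$ has $k+1$ sides, its model has degree $k$. The Riemann map extends continuously to the circle and sends the fixed points there, in cyclic order, to the $p_e$ with $e\subset\partial F$.

**(B3)** A hyperbolic component with connected Julia sets has a postcritically finite center and is parametrized by its models. (This is Milnor's theorem [M]; the surgery is the same for anti-holomorphic maps.) Thus we may choose for each face any model of the right degree with a fixed point in $\mathbb D$, and label its boundary fixed points cyclically by the sides. This determines a point of $\mathcal H_\Gamma$, continuously in the models.

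A half-open path in $\mathcal H_\Gamma$ with bounded model multipliers lies in $\mathcal H_\Gamma(K)$ for all large $K$, since it can be joined to $\mathcal R_\Gamma$ by a compact path.

We pass to subsequences freely. In an open set with simply connected components, $\rho$ denotes hyperbolic distance, taken to be infinite between different components. The *displacement* of $z$ is $\rho(z,R(z))$.

For a sequence $R_n\in\mathcal H_\Gamma(K)$, let $J_n$ be the Julia set and $U_n$ the union of the invariant Fatou components. A *chart* at $z_n\in U_n$ is a Riemann map $\psi_n$ onto the component of $z_n$ with $\psi_n(0)=z_n$.

Suppose that the spherical diameter of $J_n$ is bounded below. This holds, for example, if $R_n$ converges to a map of degree $d$, because repelling cycles persist. Then the charts form a normal family by Montel's theorem. A limit is either univalent or a constant. In the second case the constant is a limit of points of $J_n$, by Schwarz's lemma.

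## 3. Four lemmas

### Models as measures

Let $f=\overline B$, where $B$ is a Blaschke product of degree $k\ge1$. The fixed points of $f$ on the circle are the $k+1$ solutions $\zeta_j$ of $zB(z)=1$. Give $\zeta_j$ the *weight* $w_j=1/(1+|B'(\zeta_j)|)$. Since $zB'/B=|B'|$ on the circle, partial fractions give

$$\frac1{1-zB(z)}=\sum_j\frac{w_j}{1-\bar\zeta_jz}.\tag{1}$$

Setting $z=0$ shows that $\mu=\sum w_j\delta_{\zeta_j}$ is a probability measure.

Conversely, start from any probability measure with $k+1$ atoms on the circle. The right side of (1) has degree $k+1$ and equals $1$ at $0$. Its real part exceeds $1/2$ in $\mathbb D$ and equals $1/2$ on the circle. So (1) defines a Blaschke product $B$ of degree $k$.

Thus $f\leftrightarrow\mu$ is a bijection. It commutes with automorphisms of $\mathbb D$, because multipliers are conjugacy invariants. *The pared condition says that all weights are at least $\kappa=1/(1+e^K)$.* If such measures converge to a measure with at least two atoms, (1) shows that the maps converge to its map, away from its atoms.

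Comparing Taylor coefficients in (1) gives

$$f(0)=\sum_jw_j\zeta_j,\qquad \overline{B'(0)}=\sum_{i<j}w_iw_j(\zeta_i-\zeta_j)^2.\tag{2}$$

**Lemma 1.** *Consider anti-Blaschke products whose weights are all at least $\kappa>0$.*

*(a) If the geodesic rays from $z$ to two of the $\zeta_j$ make an angle of at least $\theta>0$, the displacement of $z$ is bounded in terms of $\kappa$ and $\theta$.*

*(b) If each $f_n$ has a critical point at $0$ and $\mu_n\to\mu$, then $\mu$ has at least three atoms.*

*(c) If all weights are less than $1/2$, then $f$ has a fixed point in $\mathbb D$.*

*Proof.* (a) Move $z$ to $0$. By (2), $|f(0)|\le1-2\kappa(1-\cos(\theta/2))$.

(b) The second sum in (2) vanishes for each $n$. If $\mu$ had exactly two atoms, this sum would have a nonzero limit. If $\mu$ had one atom, the chords $\zeta_i-\zeta_j$ would be nearly parallel for large $n$. All terms of the sum would then lie in one open half-plane bounded by a line through $0$.

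(c) The function $\sum w_j\log\frac{|\zeta_j-z|^2}{1-|z|^2}$ tends to $+\infty$ at the circle. Changing coordinates by an automorphism only adds a constant to it. Move a minimum point to $0$. The gradient vanishes there, so $f(0)=\sum w_j\zeta_j=0$. ∎

### Orientation

A *crossing pair* is an ordered pair of disjoint paths $\gamma_1,\gamma_2:[0,1]\to\mathbb C$ that both start in the open left half-plane and end in the open right half-plane.

**Lemma 2.** *A crossing pair $(\gamma_1,\gamma_2)$ cannot be deformed through crossing pairs into $(\bar\gamma_1,\bar\gamma_2)$.*

*Proof.* The path $\gamma_1(s)-\gamma_2(1-s)$ runs in $\mathbb C^*$ from the left half-plane to the right one. Its total change of argument is therefore nonzero. This number varies continuously in a deformation, but conjugation reverses its sign. ∎

A sequence of paths *leaves* a point $h$ if the initial points tend to $h$ and the final points stay away from $h$. When a path ends on a Julia set, we tacitly cut off a very short piece at that end.

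**Lemma 3.** *Let $R_n$ be anti-rational maps of degree $d$, and let $U_n$ be open sets with simply connected components. Suppose $a_n,b_n\notin U_n$, with $a_n\to h$ and $b_n\to b\neq h$. Fix $M>0$. There cannot be three sequences of paths in $U_n$ that leave $h$, consist of points of displacement at most $M$, and are at mutual hyperbolic distance greater than $2M$.*

*Proof.* Conjugating by convergent Möbius maps, we may assume $a_n=0$ and $b_n=\infty$. By Koebe's quarter theorem, $|d\log z|$ is at most twice the hyperbolic metric of $U_n$. So for $z$ on our paths, $\log z$ varies by at most $2M$ along the geodesic from $z$ to $R_n(z)$.

The paths cross round annuli about $0$ whose moduli tend to infinity, and $R_n$ has only $2d$ zeros and poles. After conjugating by dilations, they cross annuli $\{|\log|z||<L_n\}$, with $L_n\to\infty$, that contain no zero or pole. Factoring $R_n$ gives

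$$R_n(z)=c_n\bar z^{\,k}(1+o(1))$$

locally uniformly in $\mathbb C^*$, for an integer $k$. On the paths we have $|\log|R_n(z)/z||\le2M$, and they eventually meet every circle about $0$. Hence $k=1$.

Fix a large $n$ and write $z=e^\xi$. On the strip $S=\{|\operatorname{Re}\xi|\le2M+1\}$, let $\eta(\xi)$ be a branch of $\log(R_n(z)/\bar z)$. It is $2\pi i$-periodic, and it is $\frac12$-Lipschitz by Cauchy's estimate.

Lift subpaths of the three paths to paths $\gamma_j$ that cross $S$ from left to right. Sliding each $z$ along the geodesic to $R_n(z)$ deforms $\gamma_j$ into

$$\bar\gamma_j+\eta\circ\gamma_j+2\pi i\,m_j,\qquad m_j\in\mathbb Z.$$

The paths stay disjoint, since they started more than $2M$ apart. Real parts change by at most $2M$.

Replacing $\gamma_j$ by $\gamma_j+2\pi i$ adds $2$ to $m_j$. Two of the three integers have the same parity. After renumbering and changing the lifts and the branch $\eta$, we may therefore assume $m_1=m_2=0$.

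Continue the deformation with $\bar\gamma_j+t\,\eta\circ\gamma_j$, as $t$ goes from $1$ to $0$. Each map $\bar\xi+t\eta(\xi)$ is injective on $S$, and $|\operatorname{Re}\eta|\le2M$ on the paths. So we have deformed $(\gamma_1,\gamma_2)$ into $(\bar\gamma_1,\bar\gamma_2)$ through crossing pairs, contrary to Lemma 2. ∎

### Keeping the degree

**Lemma 4.** *Let $R_n\in\mathcal H_\Gamma(K)$, and suppose that the charts at all $2d-2$ critical points converge to univalent maps. Then a subsequence of $R_n$ converges to a map of degree $d$.*

*Proof.* By Lemma 1(b), the models in these charts have nonconstant limits. So near every limit of critical points, $R_n$ converges uniformly to a nonconstant map.

Write $\overline{R_n}=P_n/Q_n$ with homogeneous polynomials of degree $d$, scaled so that $(P_n,Q_n)\to(P,Q)\ne(0,0)$. Then $P/Q$ is nonconstant, so the Jacobian of $(P,Q)$ is not identically zero. Its zeros are therefore limits of critical points.

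A common zero of $P$ and $Q$ would be a zero of the Jacobian, so $R_n$ would converge uniformly near it. It would also be a limit of both zeros and poles of $R_n$, which is impossible. ∎

## 4. Proof of Theorem A

### Polyhedral graphs give bounded spaces

Let $\Gamma$ be polyhedral and $R_n\in\mathcal H_\Gamma(K)$. Normalize three of the fixed points $p_e$ to be $0,1,\infty$, and assume that all the $p_e$ converge.

*Step 1. The limits of the $p_e$ are distinct.* There is nothing to prove for the triangle. Otherwise, suppose two of them tend to $h$. Color $e$ black if $p_e\to h$, and white if not. Each color is used at least twice.

At least three faces have sides of both colors. Indeed, the dual of a polyhedral graph is simple and 3-connected. If at most two of its vertices met both colors, the remaining vertices would span a connected graph, so all edges meeting them would have one color. That leaves at most one edge for the other color.

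For each of three such faces $F$, take the geodesic in $U_F$ from a black fixed point to a white one. These paths leave $h$, lie in different components, and have bounded displacement by Lemma 1(a). This contradicts Lemma 3.

*Step 2. Charts at critical points have univalent limits.* Suppose that such charts $\psi_n$ tend to a constant $h$. By Lemma 1(b), three boundary fixed points of the model have distinct limits. Consider the radii ending at them. The angle subtended by two of these points does not decrease as we move along the radius towards one of them. So Lemma 1(a) bounds the displacement on the radii.

Choose $r_n\to1$ so slowly that $\psi_n(r_n\overline{\mathbb D})\to h$, and keep only the parts of the radii outside $r_n\mathbb D$. Their images are three paths whose initial points tend to $h$ and whose mutual distances tend to infinity. They end at three of the $p_e$.

By Step 1, at most one of these endpoints tends to $h$. If $p_e$ does, replace its path by a geodesic from $p_e$ to another Julia fixed point, in the component belonging to the other face at $e$. Now all three paths leave $h$, contrary to Lemma 3.

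By Lemma 4, $R_n$ has a convergent subsequence. Hence $\mathcal H_\Gamma(K)$ is bounded.

### Other graphs give unbounded spaces

Suppose that deleting vertices $u,v$ disconnects $\Gamma$. Every resulting component is joined to $u$, and every face of $\Gamma$ is bounded by a cycle. If two consecutive edges at $u$ lead to different components, the face between them has $u$ and $v$ as nonconsecutive vertices. Going around $u$, we find two such faces $F,F'$ if $uv$ is not an edge, and one such face $F$ if it is. We deform the models of these faces and leave the others fixed.

*Step 1. The models.* The vertices $u,v$ split the boundary of a chosen face into paths with $a\ge2$ and $b\ge2$ sides. Parametrize points $\zeta=e^{i\theta}$ by $x=\tan(\theta/2)$. Let $\alpha_1,\dots,\alpha_a$ and $\beta_1,\dots,\beta_b$ each be equally spaced from $-1$ to $1$. For $0<s\le1$, put

$$\text{weight }\tfrac1{2a}\text{ at each }x=e^{s\alpha_j},\qquad \text{weight }\tfrac1{2b}\text{ at each }x=-e^{t\beta_j}.$$

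Here $t>0$ is determined by $\frac1a\sum\cosh(s\alpha_j)=\frac1b\sum\cosh(t\beta_j)$. It is continuous in $s$ and tends to $0$ with $s$. Label the atoms so that the gaps containing $\zeta=1$ and $\zeta=-1$ correspond to $u$ and $v$.

The weights are constant and less than $1/2$. By Lemma 1(c) and (B3), we obtain a path $R_s$ in $\mathcal H_\Gamma(K)$ for all large $K$.

Our choice gives $\sum w_jx_j=\sum w_j/x_j=0$. Since

$$\frac1{1-\bar\zeta}=\frac12-\frac i{2x},\qquad\frac1{1+\bar\zeta}=\frac12+\frac{ix}2,$$

formula (1) shows that the model $f_s$ interchanges $1$ and $-1$.

As $s\to0$ the measure tends to $\frac12(\delta_i+\delta_{-i})$, whose map is $-\bar z$. Hence the second iterate $f_s^2$ tends to the identity uniformly near $[-1,1]$. It fixes $\pm1$, so $|f_s^2(z)-z|=o(1)(1-|z|)$ on this interval. Therefore

$$\rho(z,f_s^2(z))\to0\quad\text{uniformly on }(-1,1).\tag{3}$$

*Step 2. The diameters close up.* For $\mathcal R_\Gamma$ there is at most one Julia point $q\in\overline{A_u}$ with $\mathcal R_\Gamma(q)\in\overline{A_v}$ and $\mathcal R_\Gamma^2(q)=q$. To see this, compose the two inverse branches from (B1) to get a holomorphic map $g:A_u\to A_u$. As $q$ is repelling, the iterates of $g$ converge to $q$ on a nonempty open subset of $A_u$. By normality they converge to $q$ on all of $A_u$, so $q$ is unique.

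By (B2), the resulting identifications of boundary points persist in $\mathcal H_\Gamma$. So the images of $[-1,1]$ in $\overline{U_F}$ and $\overline{U_{F'}}$ have the same endpoints. If instead $uv$ is an edge, then $q=p_{uv}$, and the image in $\overline{U_F}$ is a loop. In either case, one or two of these images form a Jordan curve $C_s$ that separates the two halves of $U_F$.

*Step 3. Divergence.* Suppose that representatives $R_s$ converge to a map $R$ of degree $d$ along a sequence $s\to0$. By (3) and normality of the charts, every limit point of $C_s$ is fixed by $R^2$. There are finitely many such points, so the connected set $C_s$ shrinks to a point $h$. One side of $C_s$, and hence one half of $U_F$, shrinks to $h$ too.

The corresponding semicircle contains an arc $I$ between two consecutive fixed points. So $h$ is a limit of repelling fixed points of $R_s$. In particular it is a noncritical fixed point of $R$.

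Since $f_s$ reverses orientation, $I\cup f_s(I)$ is the whole circle. Thus all of $\partial U_F$ shrinks to $h$. Then either $U_F$ or its complement shrinks to $h$. Both contain critical points, so $h$ is critical for $R$. This contradiction proves Theorem A. ∎

## 5. Proof of Theorem B

### Skeleta

A *skeleton* for a sequence $R_n\in\mathcal H_\Gamma(K)$ consists of a geodesic tree in each $U_F$, with one infinite edge ending at each boundary fixed point of the model. We require that:

- the labelled plane type is independent of $n$;
- all valences are at least three;
- the angles at vertices are bounded below;
- the lengths of the finite edges tend to infinity.

Joining the infinite edges in pairs at the $p_e$ gives a connected plane graph $T_n$ without loops. This is the enriched Tischler graph of [LLM2]. Its dual $\Gamma^*$ is $\Gamma$ with noncrossing diagonals added in its faces, one for each finite edge.

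A broken geodesic with long sides and angles bounded below stays within bounded distance of the geodesic joining its ends. So for large $n$ these trees are embedded, and their path metrics differ from $\rho$ by $O(1)$. By Lemma 1(a) and Schwarz's lemma, their points have displacement at most some $M$.

Seen from a vertex, each end lies asymptotically in the direction of the edge leading to it. At a vertex of valence $m$, the limit measure therefore has $m$ atoms. The limit model has degree $m-1$, so $m-2$ critical points stay at bounded distance from the vertex. For a tree with $k+1$ ends, $\sum(m-2)=k-1$. This accounts for all critical points.

Every sequence has a subsequence with a skeleton. Start with a symmetric tripod on three ends and add the other ends one at a time. To add $\zeta$, grow a horodisk at $\zeta$ until it touches the tree at a point $y_n$. If $y_n$ stays at bounded distance from a vertex, join that vertex to $\zeta$. Otherwise make $y_n$ a vertex and join it to $\zeta$. The new angles are bounded below because the old edges avoid the horodisk.

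**Lemma 5.** *If $\Gamma^*$ is simple, then $R_n$ has a convergent subsequence in moduli space.*

*Proof.* Normalize so that $\infty\in J_n$ and the chart at one vertex has $\psi_n(0)=0$ and $\psi_n'(0)=1$. These charts have a univalent limit. Also $J_n$ meets $\overline{\mathbb D}$, so all charts form a normal family.

Suppose that the charts at some vertex tend to a constant $h$. Let $X$ be the set of all vertices with this limit. Since $\Gamma^*$ has no cycle of length less than three, at least three edges join $X$ to its complement.

Orient these edges away from $X$. From each, remove an initial piece whose length tends to infinity so slowly that the piece shrinks to $h$. Also remove a final piece of large fixed length, chosen so that the new endpoint does not tend to $h$. If the remaining path passes through a point $p_e$, keep whichever of its two parts leaves $h$. We obtain three paths that contradict Lemma 3.

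So the charts at all vertices, and hence at all critical points, have univalent limits. Apply Lemma 4. ∎

**Lemma 6.** *Suppose $R_n\in\mathcal H_\Gamma(K)$ has a skeleton and converges to a map $R$ of degree $d$.*

*(a) The periodic Fatou components $\Omega_x$ of $R$ correspond bijectively to the vertices $x$ of the skeleton. They are invariant and contain all critical points.*

*(b) Each edge $e=xy$ gives limiting rays in $\Omega_x$ and $\Omega_y$ that land at a common fixed point $q_e\in J(R)$. The $q_e$ are distinct.*

*(c) Each $\Omega_x$ is simply connected.*

*(d) The plane graph $\Gamma^*$ depends only on $R$. We denote it by $\Gamma(R)$.*

*Proof.* (a) Let $\psi$ be a limit of charts at points $z_n\in T_n\cap U_n$. Since displacement is bounded, $R\circ\psi=\psi\circ f$ for a self-map $f$ of $\mathbb D$.

If $\psi$ is constant, its value is a fixed point of $R$ and a limit of points of $J_n$, so it is not attracting. This cannot happen at a vertex, where the value would also be critical.

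If $\psi$ is univalent, its image is a forward invariant domain, and so lies in an invariant Fatou component. At a vertex $x$, call these $V_x\subset\Omega_x$. The $V_x$ contain all critical points. By the classification of Fatou components for $R^2$, the $\Omega_x$ are attracting or parabolic basins, and there are no other periodic components.

Now take two univalent limits whose base points satisfy $\rho(z_n,z_n')\to\infty$. Their images are disjoint. We claim they cannot lie in the same component $\Omega$.

If $\Omega$ is attracting, each of its compact subsets lies in one basin of $R_n$ for large $n$. Both images would then equal $\Omega$.

If $\Omega$ is parabolic, there is a Fatou coordinate on a petal in which $R(\xi)=\bar\xi+\frac12$ [HS]. Each image contains a path $\gamma_j:[0,\infty)\to\Omega$ in this petal with $\gamma_j(s+1)=R(\gamma_j(s))$. Take $C$ large and then $N$ large. The paths

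$$s\mapsto\gamma_j(s+t)-t/2-C\qquad(0\le s\le N)$$

form crossing pairs for $0\le t\le1$. The pair at $t=1$ is the conjugate of the pair at $t=0$, contrary to Lemma 2. This proves the claim, and in particular the $\Omega_x$ are distinct.

(b) By the claim, charts at points of $T_n$ whose distance from all vertices tends to infinity have constant limits. Such points therefore accumulate only on the finite set of fixed points in $J(R)$.

So after a long enough piece is removed from each end of an edge $e$, the rest lies, for large $n$, in any prescribed neighborhood of this set. Being connected, it lies near a single fixed point $q_e$. Hence both limiting rays land at $q_e$.

If two edges had the same $q_e$, four rays would land there. Their tails would contradict Lemma 3, applied to the constant sequence $R$ and the open set $\bigcup V_x$.

(c) An attracting $\Omega_x$ equals $V_x$. Let $\Omega_x$ be parabolic, and let $k$ be the degree of $R:V_x\to V_x$. Choose a disk $D\Subset V_x$ containing the $k-1$ critical points and all $k$ preimages in $V_x$ of some point of $D$. The sets $D_N=\bigcup_{j\ge N}R^j(D)$ are open and connected.

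Choose a petal $\Pi_0$ and an $N$ with $D_N\subset\Pi_0$. Then choose a forward invariant petal $\Pi\subset\Pi_0$ that misses $R^j(D)$ for $j<N$. The forward invariant domain $W=D_0\cup\Pi$ is the union of $D_0\subset V_x$ and $D_N\cup\Pi\subset\Pi_0$, which meet in the connected set $D_N$. By van Kampen's theorem, every loop in $W$ is contractible in $\Omega_x$. Filling in the holes of $W$ gives a simply connected domain $W_0\subset\Omega_x$.

Let $W_{j+1}$ be the component of $R^{-1}(W_j)$ containing $W$. It covers $W_j$ with degree at least $k$ and with $k-1$ critical points. By Riemann–Hurwitz and induction, every $W_j$ is simply connected. Each loop in $\Omega_x$ based in $\Pi$ is eventually mapped into $\Pi$, and so lies in some $W_j$. This proves (c).

(d) If $x$ has valence $m$, then $\Omega_x$ contains $m-2$ critical points. Its model thus has exactly $m$ boundary fixed points. The $m$ rays at $x$ land at distinct points, so they define distinct prime ends of $\Omega_x$. These prime ends are fixed, since the rays have bounded displacement.

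So the cyclically ordered list of the $q_e$ at $x$ is the list of landing points of the fixed prime ends of $\Omega_x$. These lists depend only on $R$, and they determine the connected plane graph $T_n$. ∎

### Necessity

Let $R\in\partial\mathcal H_\Gamma(K)\cap\partial\mathcal H_{\Gamma'}(K)$ be a root of $\mathcal H_{\Gamma'}$. By Lemma 6, $\Gamma(R)$ is obtained both from $\Gamma$ and from $\Gamma'$ by adding edges. It has at most as many edges as $R$ has Julia fixed points, and this is the number of edges of $\Gamma'$. Hence $\Gamma'=\Gamma(R)\ge\Gamma$.

### Sufficiency

We use the following special case of Kawahira's stability theorem for holomorphic maps [K, Theorem 1.1].

> Let $g$ be a rational map with no critical point in its Julia set, whose parabolic cycles are fixed points with one petal. Let $g_\varepsilon\to g$ be a continuous family of the same degree. Suppose each parabolic point is a limit of repelling fixed points of $g_\varepsilon$ with multipliers $e^{L+i\theta}$, where $\theta^2=o(L)$. Then for small $\varepsilon$ there is a topological conjugacy $J(g_\varepsilon)\to J(g)$, and it tends uniformly to the identity.

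*Step 1. A parabolic limit.* Let $\Gamma<\Gamma'$. The extra edges dissect each face of $\Gamma$. Draw the dual tree of each dissection in $\mathbb D$, with equal angles at each vertex and finite edges of large length $t$. Choose a base vertex in each tree. Give the ends positive weights, independent of $t$ and summing to $1$, so that each branch at the base vertex has total weight less than $1/2$.

By Lemma 1(c) and (B3), this defines a path in $\mathcal H_\Gamma(K)$ for large $K$. Its skeleton as $t\to\infty$ is dual to $\Gamma'$. Lemmas 5 and 6 give a limit $R$ with $\Gamma(R)=\Gamma'$. All its Fatou components are simply connected, so $J(R)$ is connected.

At a base vertex, $\Omega_x$ is attracting by Lemma 1(c). At any other vertex $x$, let $e$ be the edge pointing towards the base. The limit atom in that direction has weight greater than $1/2$, so it is an attracting boundary fixed point of the limit model. Orbits approach it nontangentially, that is, within bounded distance of the ray. Hence orbits in $\Omega_x$ converge to $q_e$.

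Different vertices give different $q_e$. Thus $R$ has parabolic fixed points, and each has exactly one petal.

*Step 2. A perturbation.* Write $\overline R=P/Q$, with all parabolic points finite. Put

$$\overline{R_\varepsilon}=\frac{P+\varepsilon P_1}{Q+\varepsilon Q_1},\qquad\deg P_1,\deg Q_1\le d,\quad\varepsilon>0.$$

As $P$ and $Q$ are coprime, $P_1Q-PQ_1$ can be any polynomial of degree at most $2d$. There are at most $2d-2$ parabolic points, so we can prescribe $\partial_\varepsilon R_\varepsilon|_{\varepsilon=0}$ at all of them.

At each one choose an affine coordinate with $R^2(z)=z+z^2+O(z^3)$. Then $R(z)=\bar z+O(|z|^2)$, since $R$ preserves the attracting direction. Prescribe the derivative $-1/2$ in this coordinate. We get

$$R_\varepsilon^2(z)=z+z^2-\varepsilon+O(|z|^3+\varepsilon|z|+\varepsilon^2).$$

The parabolic point splits into two fixed points with multipliers $1\pm2\sqrt\varepsilon\,(1+o(1))$. Kawahira's theorem gives a conjugacy $\phi:J(R_\varepsilon)\to J(R)$ of the second iterates, close to the identity.

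In fact $\phi\circ R_\varepsilon=R\circ\phi$. The two sides are uniformly close, and both semiconjugate $R_\varepsilon^2$ to $R^2$. They agree at a repelling fixed point of $R_\varepsilon^2$, because $R^2$ has finitely many fixed points. They then agree on its dense backward orbit, because $R^2$ is uniformly locally injective on $J(R)$.

*Step 3. The component of $R_\varepsilon$.* The sets $J(R_\varepsilon)$ are connected and converge to $J(R)$. So compact subsets of $\Omega_x$ lie, for small $\varepsilon$, in an invariant Fatou component $U_{x,\varepsilon}$ of $R_\varepsilon$. These components contain all critical points. They are attracting, since $R_\varepsilon^2$ has no indifferent fixed point. By (B3), the path $R_\varepsilon$ lies in some $\mathcal H_{\Gamma''}$.

Each attracting or parabolic fixed point of $R$ yields its own attracting fixed point of $R_\varepsilon^2$, which must attract a critical point. So the $U_{x,\varepsilon}$ are distinct, and each contains as many critical points as $\Omega_x$.

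By Carathéodory's kernel theorem, the model of $U_{x,\varepsilon}$ converges to that of $\Omega_x$. The degrees are equal, so the multipliers stay bounded. Thus $R_\varepsilon\in\mathcal H_{\Gamma''}(K)$ for large $K$.

Lemma 6 now gives $\Gamma''\le\Gamma(R)=\Gamma'$. The two graphs have equally many faces, so they are equal. Therefore $R$ is a root of $\mathcal H_{\Gamma'}$ in $\partial\mathcal H_\Gamma(K)\cap\partial\mathcal H_{\Gamma'}(K)$. This proves Theorem B. ∎
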